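\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,a4wide,dsfont}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{frontmatter}

\title{A short proof of the central limit theorem for the $L_p$-error of the Grenander-type estimator in the Cox model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durot and Musta showed that, for $1\le p<5/2$, the $L_p$-error of the Grenander-type estimator of a decreasing baseline hazard in the Cox model is asymptotically normal. We give a short proof that uses no earlier limit theorem for monotone estimators. The inverse process is bounded above and below by maximizers of Brownian motion with non-random parabolic drifts, and the error in these bounds is controlled through a single Gaussian increment. The argument also lowers the H\"older exponent required of the derivative of the hazard from $s>3/4$ to $s>1/2$.
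\end{abstract}

\end{frontmatter}

\section{Introduction}
In a right censored survival study, each subject has an event time $T^0$, a censoring time $C$ and a vector of covariates $Z\in\R^d$. The statistician sees $n$ independent copies $(T_i,\Delta_i,Z_i)$ of $(T,\Delta,Z)$, where $T=\min(T^0,C)$ and $\Delta=\1_{\{T^0\le C\}}$. In the model of Cox \cite{Cox72}, the hazard rate of $T^0$ given $Z=z$ is
\[
\lambda(t|z)=\lambda_0(t)\,e^{\beta_0'z},\qquad t\ge0,
\]
with $\beta_0\in\R^d$ and the baseline hazard $\lambda_0$ both unknown. If $\lambda_0$ is known to decrease, it can be estimated by the slope of the least concave majorant of the Breslow estimator. This Grenander-type estimator was introduced in \cite{LN13}, where its limit distribution at a fixed point was found. The present paper is about its $L_p$-error.

Asymptotic normality of such global errors goes back to \cite{G85,GHL99,KL05} for densities and to \cite{D02} for regression. The general theorem in \cite{D07} covers models in which the cumulative estimator is uniformly close to a time-changed Brownian motion or bridge. The Cox model falls outside that framework, and the central limit theorem for it is due to Durot and Musta \cite{DM19}. Their proof, the only one known to us, combines exponential tail bounds for the inverse process, a linear representation of the Breslow estimator, entropy bounds for several remainders, and a random change of variable built from a kernel-smoothed risk process. It refers to \cite{D07} for the stability of maximizers and for the final Gaussian limit.

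Here we prove the theorem without these tools. Once a strong approximation has been applied to the uncensored observations, all estimates involving the data are made path by path. Expectations are needed only for functionals of Brownian motion.

Section~\ref{sec:notation} sets up the model. Section~\ref{sec:main} states the results, outlines the method and indicates which ideas come from earlier work. Complete proofs are in Section~\ref{sec:proofs}.

\section{Notation and assumptions}
\label{sec:notation}
We work in the setting of \cite{LN13,DM19}. Conditionally on $Z$, the variables $T^0$ and $C$ are independent, nonnegative and absolutely continuous, and censoring is non-informative. Let $\tau_F$ and $\tau_G$ be the right end points of the supports of $T^0$ and $C$. Two conditions are in force throughout:
\begin{itemize}
\item[(A1)] $1<\tau_G<\tau_F\le\infty$;
\item[(A2)] $\sup_{|\beta-\beta_0|\le\epsilon_0}\E\big[|Z|^2e^{2\beta'Z}\big]<\infty$ for some $\epsilon_0>0$.
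\end{itemize}
Let $\hat\beta_n$ be the maximum partial likelihood estimator. As in \cite{DM19}, we take from \cite[Theorem~3.2]{T81} that
\begin{equation}
\label{eq:beta}
\sqrt n\,(\hat\beta_n-\beta_0)=O_P(1),
\end{equation}
the covariates being, as usual, understood to be nondegenerate. Nothing else about $\hat\beta_n$ is used, so any estimator satisfying \eqref{eq:beta} may take its place.

Define
\[
\Phi_n(t;\beta)=\frac1n\sum_{i=1}^n\1_{\{T_i\ge t\}}e^{\beta'Z_i},\qquad
\hat\Phi_n(t)=\Phi_n(t;\hat\beta_n),\qquad
\Phi(t)=\E\big[\1_{\{T\ge t\}}e^{\beta_0'Z}\big].
\]
By (A1), $\Phi\ge\Phi(1)>0$ on $[0,1]$. Let $H(t)=\p(T\le t,\Delta=1)$ and let $H_n$ be its empirical counterpart. Conditioning on $Z$ shows that $H$ has density $h=\lambda_0\Phi$. The cumulative baseline hazard and its Breslow estimator are
\[
\Lambda_0(t)=\int_0^t\lambda_0(w)\,\dd w,\qquad
\Lambda_n(t)=\int_{(0,t]}\frac{\dd H_n(w)}{\hat\Phi_n(w)}.
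\]
The estimator $\hat\lambda_n$ is the left derivative of the least concave majorant of $\Lambda_n$ on $[0,1]$, and its $L_p$-error is
\[
\J_n=\int_0^1\big|\hat\lambda_n(t)-\lambda_0(t)\big|^p\,\dd t.
\]

We abbreviate
\[
N=n^{1/3},\qquad \ell=\log n.
\]
We write $x\lesssim y$ for $x\le Ky$, and $x=\tO(y)$ for $|x|\le K\ell^Ky$. Here $K$ is a non-random constant that depends neither on $n$ nor on the points at which functions are evaluated. All bounds are meant for $n$ large enough. The supremum norm on $[0,1]$ is $\|\cdot\|$, $\argmax$ is the greatest maximizer, and $x_\pm=\max(\pm x,0)$.

\section{Main results}
\label{sec:main}
The first result collects everything that we need to know about the Cox model. It says that $\Lambda_n$ behaves locally like a Brownian motion whose drift differs from $\lambda_0$ by $n^{-1/2}$ times a tight random function.

\begin{lemma}
\label{le:breslow}
Suppose that, on $[0,1]$, $\Phi$ is Lipschitz and $\lambda_0$ has a continuous, strictly negative derivative. On a suitable probability space there are standard two-sided Brownian motions $W_n$, random functions $g_n$ and events $E_n$ with $\p(E_n)\to1$ such that the following hold.
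\begin{itemize}
\item[(i)] On $E_n$, we have $\|g_n\|\le\ell$, and $\Lambda_n$ has no jump in $[0,1/(n\ell)]$.
\item[(ii)] On $E_n$, for all $t,v\in[0,1]$ and with $x=|v-t|$,
\begin{equation}
\label{eq:modulus}
\big|(\Lambda_n-\Lambda_0)(v)-(\Lambda_n-\Lambda_0)(t)\big|\lesssim \ell\sqrt{x/n}+\ell^2/n
\end{equation}
and
\begin{equation}
\label{eq:expansion}
\Lambda_n(v)-\Lambda_n(t)=\int_t^v\Big(\lambda_0+\frac{|\lambda_0'|g_n}{\sqrt n}\Big)(w)\,\dd w
+\frac{W_n(H(v))-W_n(H(t))}{\sqrt n\,\Phi(t)}+R_n(t,v),
\end{equation}
where $|R_n(t,v)|\lesssim \ell\sqrt{x^3/n}+\ell^2/n$.
\item[(iii)] For each $\eta>0$ there is a finite non-random set $\mathcal G\subset C[0,1]$ with
\[
\limsup_{n\to\infty}\p\Big(\min_{g\in\mathcal G}\|g_n-g\|>\eta\Big)\le\eta.
\]
\end{itemize}
\end{lemma}

As in \cite{DM19}, $W_n$ comes from a strong approximation of $H_n$. The remainder in \eqref{eq:expansion} then takes only one integration by parts, because $1/\hat\Phi_n$ is monotone whatever the value of $\hat\beta_n$.

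To describe the limit, let $W$ be a standard two-sided Brownian motion and put
\[
X(a)=\argmax_{u\in\R}\{W(u)-(u-a)^2\},\qquad
k_p=\int_0^\infty\cov\big(|X(0)|^p,|X(a)-a|^p\big)\,\dd a.
\]

\begin{theo}
\label{theo:CLT}
Let $1\le p<5/2$. Suppose that, on $[0,1]$, $\Phi$ is Lipschitz and $\lambda_0$ has a strictly negative derivative which is H\"older continuous of some order $s>1/2$. Then
\[
n^{1/6}\big(n^{p/3}\J_n-m_p\big)\xrightarrow{d}\mathcal N(0,\sigma_p^2),
\]
where
\[
m_p=\E|X(0)|^p\int_0^1\left|\frac{4\lambda_0(t)\lambda_0'(t)}{\Phi(t)}\right|^{p/3}\dd t,\qquad
\sigma_p^2=8k_p\int_0^1\left|\frac{4\lambda_0(t)\lambda_0'(t)}{\Phi(t)}\right|^{2(p-1)/3}\frac{\lambda_0(t)}{\Phi(t)}\,\dd t.
\]
\end{theo}

This contains Theorem~3 of \cite{DM19}. That theorem assumes in addition that $s>3/4$, that $\Phi$ has a continuous negative derivative, that $T$ has a continuous density given $Z$, and that $e^{\beta_0'Z}$ has moments of all orders. It was suggested in \cite{D07} that the condition $s>3/4$ could be relaxed. The case $\lambda_0(1)=0$ is allowed here.

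Our proof keeps the outline of \cite{G85,GHL99,KL05,D02,D07}: express $\J_n$ through the inverse of $\hat\lambda_n$, compare that inverse with a maximizer of drifted Brownian motion, and use the independence of Brownian increments. The truncated maximizers and the variance calculation below follow \cite{D02,D07}. That perturbations of order $n^{-1/2}$ cancel by the symmetry of $X(0)$ is also known from \cite{GHL99,D07,DM19}.

The simplification lies in how the comparison is made. By (iii), $g_n$ can be placed between $g-\eta$ and $g+\eta$ for one of finitely many non-random $g$. Maximizers are monotone in the slope of the drift, so the inverse process lies, up to a small error, between two Brownian maximizers with non-random drifts (Lemma~\ref{le:comparison}). The dependence between $g_n$ and $W_n$ therefore plays no role, and there is no need for smoothing or for a random change of variable. The same bounds absorb the non-parabolic part of $\Lambda_0$, which is why $s>1/2$ is enough. The small error is the diameter of a set of near-maximizers, and a crude bound on its mean suffices (Lemma~\ref{le:diameter}). Finally, all remainders have a power of $n$ to spare, so \eqref{eq:modulus} can replace tail and moment bounds for the estimator, even at the end points.

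\section{Auxiliary results and proofs}
\label{sec:proofs}
Besides \eqref{eq:beta}, we use four general results.
\begin{itemize}
\item[(R1)] \emph{Strong approximation} \cite{KMT75}. If $F_n$ is the empirical distribution function of $n$ independent uniform variables, then on an enlarged probability space there is a Brownian bridge $W_n^0$ with $\sup_{x\in[0,1]}|F_n(x)-x-n^{-1/2}W_n^0(x)|=O_P(\ell/n)$.
\item[(R2)] \emph{L\'evy's modulus} \cite[Section~2.9]{KS91}. Almost surely, $|W(x)-W(y)|^2/\{|x-y|\log(e/|x-y|)\}$ is bounded over distinct $x,y\in[0,1]$.
\item[(R3)] \emph{Donsker's theorem} \cite[Sections~2.5--2.6]{VW96}. If $\E\varphi(Z)^2<\infty$, the empirical process of $\varphi(Z)\1_{\{T\ge t\}}$, $t\in[0,1]$, converges weakly in the supremum norm. Since $T$ has no atoms, the limit has continuous paths.
\item[(R4)] \emph{Normal approximation} \cite[Theorem~2.6]{CS04}. If $Y_1,\dots,Y_m$ are centered and $1$-dependent and their sum has variance one, then its Kolmogorov distance to $\mathcal N(0,1)$ is at most an absolute constant times $\sum_i\E|Y_i|^3$.
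\end{itemize}
Under the assumptions of Lemma~\ref{le:breslow}, $\Phi$ and $|\lambda_0'|$ are bounded above and away from zero on $[0,1]$, $h$ is Lipschitz, and $h(t)\gtrsim1-t$.

\subsection{Proof of Lemma \ref{le:breslow}}
We begin with $\hat\Phi_n$. Condition (A2), applied at the points $\beta_0\pm\epsilon_0e_j$ with $e_j$ the coordinate vectors, shows that $e^{\beta_0'Z+\kappa|Z|}$ is square integrable for $\kappa=\epsilon_0/\sqrt d$. For $|\beta-\beta_0|\le\kappa/2$,
\[
\big|e^{\beta'z}-e^{\beta_0'z}-(\beta-\beta_0)'z\,e^{\beta_0'z}\big|\lesssim|\beta-\beta_0|^2e^{\beta_0'z+\kappa|z|}.
\]
By \eqref{eq:beta}, and (R3) for the coordinates of $Ze^{\beta_0'Z}$, it follows that uniformly on $[0,1]$
\begin{equation}
\label{eq:Phi}
\sqrt n(\hat\Phi_n-\Phi)=\sqrt n\big(\Phi_n(\cdot\,;\beta_0)-\Phi\big)+\sqrt n(\hat\beta_n-\beta_0)'\dot\Phi+o_P(1),
\end{equation}
where $\dot\Phi(t)=\E[Ze^{\beta_0'Z}\1_{\{T\ge t\}}]$ is continuous. In particular, $\|\hat\Phi_n-\Phi\|=O_P(n^{-1/2})$.

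Next, assign to subject $i$ the value $H(T_i)$ if $\Delta_i=1$ and $T_i\le1$, and an independent uniform value in $(H(1),1]$ otherwise. These values are independent and uniform on $[0,1]$, and their empirical distribution function satisfies $F_n\circ H=H_n$ on $[0,1]$. Take $W_n^0$ from (R1) and an independent standard normal $\xi_n$. Put $W_n(x)=W_n^0(x)+\xi_nx$ on $[0,1]$, and extend $W_n$ to a Brownian motion on $\R$. Then, uniformly on $[0,1]$,
\[
Q_n:=H_n-(1-n^{-1/2}\xi_n)H=n^{-1/2}W_n\circ H+O_P(\ell/n).
\]
If $\hat\Phi_n(1)>0$, define
\[
g_n=-\frac{\lambda_0}{|\lambda_0'|\hat\Phi_n}\big\{\xi_n\Phi+\sqrt n(\hat\Phi_n-\Phi)\big\},
\]
and otherwise let $g_n=0$. In the first case, since $h=\lambda_0\Phi$,
\begin{equation}
\label{eq:exact}
\dd\Lambda_n=\big(\lambda_0+n^{-1/2}|\lambda_0'|g_n\big)\,\dd t+\dd Q_n/\hat\Phi_n.
\end{equation}

The first term on the right of \eqref{eq:Phi} has the approximation property in (iii), because by (R3) it converges to a tight law on $C[0,1]$. The second term and $\xi_n\Phi$ have it too, being combinations of fixed continuous functions with $O_P(1)$ coefficients. The property is preserved under sums, multiplication by a fixed continuous function, and uniform $o_P(1)$ changes. This proves (iii), and shows that $\|g_n\|=O_P(1)$.

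Let $E_n$ be the event on which (i) holds, $\|\hat\Phi_n-\Phi\|\le\ell/\sqrt n$, $\|Q_n-n^{-1/2}W_n\circ H\|\le\ell^2/n$, and
\[
|W_n(x)-W_n(y)|\le\ell\big(|x-y|+1/n\big)^{1/2}\qquad\text{for all }x,y\in[0,1].
\]
A jump in $[0,1/(n\ell)]$ has probability at most $nH(1/(n\ell))\lesssim1/\ell$. With (R2) and the bounds above, this gives $\p(E_n)\to1$.

On $E_n$, the oscillation of $Q_n$ over an interval $[t_1,t_2]$ of length $x$ is $\lesssim\omega(x):=\ell\sqrt{x/n}+\ell^2/n$. The function $\psi=1/\hat\Phi_n$ is nondecreasing and left-continuous, so
\[
\Big|\int_{(t_1,t_2]}\{\psi(w)-\psi(t_1)\}\,\dd Q_n(w)\Big|
=\Big|\int_{[t_1,t_2)}\{Q_n(t_2)-Q_n(w)\}\,\dd\psi(w)\Big|
\lesssim\{\psi(t_2)-\psi(t_1)\}\,\omega(x).
\]
Moreover, $|\psi(w)-1/\Phi(t)|\lesssim x+\ell/\sqrt n$ for $w,t\in[t_1,t_2]$. Integrating \eqref{eq:exact} between $t$ and $v$ thus gives \eqref{eq:expansion} with
\[
|R_n(t,v)|\lesssim(x+\ell/\sqrt n)\,\omega(x)+\ell^2/n\lesssim\ell\sqrt{x^3/n}+\ell^2/n.
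\]
Apart from $\int_t^v\lambda_0$, each term on the right of \eqref{eq:expansion} is $O(\omega(x))$, and \eqref{eq:modulus} follows.\qed

\subsection{Maximizers of drifted Brownian motion}
For a continuous function $f$ on $[-r,r]$ and $\epsilon>0$, let
\[
D_\epsilon(f)=\operatorname{diam}\{u\in[-r,r]:f(u)\ge\max f-\epsilon\}.
\]
The next lemma is the usual monotonicity argument for maximizers (see for instance \cite{To78}), with allowance for an error.

\begin{lemma}
\label{le:comparison}
Let $f$ be continuous on $[-r,r]$, $f_\theta(u)=f(u)-(u-\theta)^2$ and $v(\theta)=\argmax f_\theta$. Then $v$ is nondecreasing. Moreover, let $\hat u$ maximize
\[
u\mapsto f(u)-u^2+2\int_0^u\vartheta(y)\,\dd y+R(u)
\]
over $[-r,r]$, where $\theta_1\le\vartheta\le\theta_2$ and $|R|\le\epsilon/2$. Then
\[
v(\theta_1)-D_\epsilon(f_{\theta_1})\le\hat u\le v(\theta_2)+D_\epsilon(f_{\theta_2}).
\]
\end{lemma}
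\begin{proof}
The first claim holds because $f_{\theta_2}-f_{\theta_1}$ is increasing when $\theta_1<\theta_2$. If $\hat u>v:=v(\theta_2)$, then
\[
f_{\theta_2}(\hat u)-f_{\theta_2}(v)\ge f_0(\hat u)-f_0(v)+2\int_v^{\hat u}\vartheta(y)\,\dd y\ge R(v)-R(\hat u)\ge-\epsilon,
\]
so $\hat u-v\le D_\epsilon(f_{\theta_2})$. The lower bound is symmetric.
\end{proof}

The following bound takes over the role that Proposition~1 of \cite{D02} plays in \cite{D07,DM19}. Finer anti-concentration results for Brownian suprema are given in \cite{HK22}. Near-maximizers of Gaussian processes are studied in \cite{O26}, where the maxima to the left and to the right of a point are compared in a similar way.

\begin{lemma}
\label{le:diameter}
If $f$ is non-random and continuous on $[-r,r]$ and $\sigma>0$, then
\[
\E D_\epsilon(\sigma W+f)\le3(r\epsilon/\sigma)^{2/3}.
\]
\end{lemma}
\begin{proof}
Write $D$ for the diameter and fix $\delta>0$. Then $(D-\delta)_+$ is the Lebesgue measure of the set of $x$ for which $[x,x+\delta]$ lies between the smallest and the largest near-maximizer. For such an $x$, the maxima of $\sigma W+f$ over $[-r,x]$ and over $[x+\delta,r]$ differ by at most $\epsilon$. For fixed $x$, the difference of these maxima is $\sigma\{W(x+\delta)-W(x)\}$ plus a variable independent of this increment. It therefore falls in $[-\epsilon,\epsilon]$ with probability at most $2\epsilon/(\sigma\sqrt{2\pi\delta})\le\epsilon/(\sigma\sqrt\delta)$. By Fubini's theorem, $\E D\le\delta+2r\epsilon/(\sigma\sqrt\delta)$. Take $\delta=(r\epsilon/\sigma)^{2/3}$.
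\end{proof}

Letting $\epsilon\to0$ for each integer $r$ shows that, for fixed $a$, the maximizer defining $X(a)$ is almost surely unique. By translation and reflection, $X(a)-a$ and $-X(0)$ have the same law as $X(0)$. Also $X(0)\ne0$ almost surely, since $W(u)-u^2$ takes positive values near zero. Time inversion and the reflection principle give
\begin{equation}
\label{eq:tail}
\p(|X(0)|>x)\le2\p\Big(\sup_{u\ge x}W(u)/u\ge x\Big)=2\p\Big(\sup_{0\le u\le1/x}W(u)\ge x\Big)\le2e^{-x^3/2}.
\end{equation}

Let $I_n=[n^{-1/4},1-n^{-1/4}]$, and note that $\int_{I_n}\dd t/h(t)\lesssim\ell$. Around $t\in I_n$ we use the increasing local coordinate
\begin{equation}
\label{eq:coordinate}
u_t(v)=\frac{N\{H(v)-H(t)\}}{h(t)}=N(v-t)\Big\{1+O\Big(\frac{|v-t|}{h(t)}\Big)\Big\}.
\end{equation}
The last factor tends to one uniformly over $t\in I_n$ and $|v-t|\le2\ell/N$. The process
\[
B_t(u)=\frac{2\sqrt N}{\Phi(t)|\lambda_0'(t)|}\Big\{W_n\Big(H(t)+\frac{h(t)u}{N}\Big)-W_n(H(t))\Big\},\qquad u\in\R,
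\]
is a two-sided Brownian motion with variance $\gamma(t)^3$ per unit time, where $\gamma$ is the bounded function given by
\[
\gamma^3=\frac{4\lambda_0}{\Phi\,|\lambda_0'|^2}.
\]
For $0<r\le\infty$, set
\[
V_r(t,\theta)=\argmax_{|u|\le r}\{B_t(u)-(u-\theta)^2\},\qquad V=V_\ell.
\]
These maximizers have three properties.
\begin{itemize}
\item[(a)] By Brownian scaling, the process $\theta\mapsto V_\infty(t,\theta)$ is distributed as $\theta\mapsto\gamma(t)X(\theta/\gamma(t))$.
\item[(b)] We have $|V_r|\le|V_\infty|$, and $V_r=V_\infty$ unless $|V_\infty|>r$. By (a) and \eqref{eq:tail}, uniformly in $r$, $t\in I_n$ and $|\theta|\le1$, each moment of $V_r(t,\theta)$ is bounded and
\[
\E^{1/2}\big[\{V_r(t,\theta)_\pm^p-V_\infty(t,\theta)_\pm^p\}^2\big]\lesssim e^{-r}.
\]
\item[(c)] By \eqref{eq:coordinate}, for $r\le\ell$ the process $V_r(t,\cdot)$ depends only on the increments of $W_n$ over $[H(t-2r/N),H(t+2r/N)]$. Hence the families attached to two sets of points $t$ at distance at least $4r/N$ are independent.
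\end{itemize}

\begin{lemma}
\label{le:gauss}
Let $\cS_n=\int_{I_n}|\lambda_0'(t)V(t,0)|^p\,\dd t$. Then $\sqrt N(\cS_n-m_p)\xrightarrow{d}\mathcal N(0,\sigma_p^2)$.
\end{lemma}
\begin{proof}
Since $|\lambda_0'\gamma|^3=|4\lambda_0\lambda_0'/\Phi|$, properties (a) and (b) give $\E\cS_n=m_p+O(n^{-1/4})=m_p+o(N^{-1/2})$.

Let $Y(t)$ be the integrand of $\cS_n$, extended by zero outside $I_n$. Then
\[
N\Var\cS_n=2\int_0^1\int_0^\infty\cov\big(Y(t),Y(t+a/N)\big)\,\dd a\,\dd t.
\]
By (c), the covariance vanishes for $a\ge4\ell$. For $a<4\ell$ it vanishes once $V$ is replaced by $V_{a/4}$. By (b), it is therefore $O(e^{-a/4})$ for all $a$.

To find its limit, fix $t\in(0,1)$ and $a>0$, and put $t_n=t+a/N$. From the definition of $B_t$,
\[
B_{t_n}(u)=c_n\{B_t(a_n+q_nu)-B_t(a_n)\},
\]
where $a_n=u_t(t_n)\to a$, $q_n=h(t_n)/h(t)\to1$ and $c_n\to1$ are non-random. Thus $a_n+q_nV_\infty(t_n,0)$ maximizes $y\mapsto B_t(y)-(y-a_n)^2/(c_nq_n^2)$. The law of $B_t$ does not depend on $n$, so to compute distributions we may use the same $B_t$ for all $n$. These maximizers then converge almost surely to $V_\infty(t,a)$. Indeed, they stay bounded because $B_t(y)=o(|y|)$ at infinity, and the criteria converge locally uniformly to a function with a unique maximizer. By (a) and (b), with $\gamma=\gamma(t)$,
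\[
\cov\big(Y(t),Y(t_n)\big)\to|\lambda_0'(t)\gamma|^{2p}\cov\big(|X(0)|^p,|X(a/\gamma)-a/\gamma|^p\big).
\]
Dominated convergence shows that $k_p$ is finite and that
\[
N\Var\cS_n\to2k_p\int_0^1|\lambda_0'(t)\gamma(t)|^{2p}\gamma(t)\,\dd t=\sigma_p^2,
\]
where we used $|\lambda_0'\gamma|^2\gamma=4\lambda_0/\Phi$.

If $\sigma_p=0$, Chebyshev's inequality ends the proof. Otherwise, cut $I_n$ into intervals of length $4\ell/N$, the last one possibly shorter. By (c), this writes $\sqrt N(\cS_n-\E\cS_n)$ as a sum of at most $N$ centered $1$-dependent variables. Each is $\tO(N^{-1/2})$ because $|V|\le\ell$. Their third absolute moments add up to $\tO(N^{-1/2})$, and (R4) applies.
\end{proof}

\begin{lemma}
\label{le:shift}
Let $\mu=\frac p2\,\E\big[|X(0)|^{p-1}\big]\,|\lambda_0'|^p\gamma^{p-1}$. For every non-random $g\in C[0,1]$,
\[
A_n^\pm(g):=\sqrt N\int_{I_n}|\lambda_0'(t)|^p\Big\{V\big(t,g(t)/\sqrt N\big)_\pm^p-V(t,0)_\pm^p\Big\}\,\dd t\xrightarrow{P}\pm\int_0^1g(t)\mu(t)\,\dd t.
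\]
\end{lemma}
\begin{proof}
Let $Y(t)$ now denote the difference in braces. By (a) and (b),
\[
\E Y(t)=\E\Big[\big(\gamma(t)X(0)+g(t)/\sqrt N\big)_\pm^p-\big(\gamma(t)X(0)\big)_\pm^p\Big]+O(1/n).
\]
So $\sqrt N\,\E Y(t)$ is uniformly bounded. Since $X(0)$ is symmetric and has no atom at zero, dominated convergence gives $\sqrt N|\lambda_0'(t)|^p\,\E Y(t)\to\pm g(t)\mu(t)$ for $0<t<1$. Hence $\E A_n^\pm(g)$ has the stated limit.

As $V(t,\cdot)$ is monotone, $Y(t)$ is either always nonnegative or always nonpositive. Therefore $\E Y(t)^2\le\ell^p|\E Y(t)|\lesssim\ell^p/\sqrt N$. By (c), $\Var A_n^\pm(g)\lesssim N\cdot(\ell/N)\cdot\ell^p/\sqrt N\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:CLT}}
We may assume that $s\le1$. By Lemma~\ref{le:gauss}, it is enough to show that
\begin{equation}
\label{eq:goal}
\sqrt N\,(N^p\J_n-\cS_n)\xrightarrow{P}0.
\end{equation}
All pathwise bounds below are made on the event $E_n$ of Lemma~\ref{le:breslow}.

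\medskip
\textbf{Step 1.} We pass to the inverse process. For $a>0$, let
\[
\hat U_n(a)=\argmax_{t\in[0,1]}\{\Lambda_n(t)-at\},\qquad U(a)=\argmax_{t\in[0,1]}\{\Lambda_0(t)-at\}.
\]
For $t\in(0,1]$, $\hat\lambda_n(t)\ge a$ is equivalent to $\hat U_n(a)\ge t$, and the same relation links $\lambda_0$ and $U$. So, up to a null set of pairs $(t,a)$, the level $a$ lies between $\lambda_0(t)$ and $\hat\lambda_n(t)$ exactly when $t$ lies between $U(a)$ and $\hat U_n(a)$. By Fubini's theorem,
\[
\J_n=\int_0^\infty\Psi(a)\,\dd a,\qquad
\Psi(a)=\Big|\int_{U(a)}^{\hat U_n(a)}p\,|a-\lambda_0(w)|^{p-1}\,\dd w\Big|.
\]
Let $x=|\hat U_n(a)-U(a)|$, let $y$ be the distance from $a$ to $[\lambda_0(1),\lambda_0(0)]$, and put $\rho=(\ell^2/n)^{1/3}$. Then $\Psi(a)\lesssim x(x+y)^{p-1}$. Replacing $t=U(a)$ by $t=\hat U_n(a)$ lowers $\Lambda_0(t)-at$ by at least $xy+x^2\min|\lambda_0'|/2$, and does not lower $\Lambda_n(t)-at$. Hence \eqref{eq:modulus} gives $xy+x^2\lesssim\sqrt{\rho^3x}+\rho^3$, so that
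\begin{equation}
\label{eq:local}
x\lesssim\rho\qquad\text{and}\qquad x\lesssim\rho^3(y^{-2}+y^{-1}).
\end{equation}

If $y>\ell^4$, then $U(a)=0$ and $\hat U_n(a)=x\lesssim1/(n\ell^2)$. As $\hat U_n(a)$ is either zero or a jump point of $\Lambda_n$, Lemma~\ref{le:breslow}(i) forces $x=0$. By \eqref{eq:local}, the levels $a\notin[\lambda_0(1),\lambda_0(0)]$ therefore contribute to $N^p\J_n$ at most a constant times
\[
N^p\Big(\rho^{p+1}+\ell^4\rho^3\int_\rho^{\ell^4}y^{p-3}\,\dd y\Big)=\tO(N^{-1}+N^{p-3}).
\]

For the other levels we substitute $a=\lambda_0(t)$. The H\"older condition and \eqref{eq:local} give
\[
\Psi(\lambda_0(t))=|\lambda_0'(t)|^{p-1}\big|\hat U_n(\lambda_0(t))-t\big|^p+O(\rho^{p+s}).
\]
The points $t\notin I_n$ contribute $\tO(N^{-3/4})$ to $N^p\J_n$. For $t\in I_n$, put $\hat u(t)=u_t(\hat U_n(\lambda_0(t)))$. By \eqref{eq:coordinate} and \eqref{eq:local}, $|\hat u(t)|\lesssim\ell^{2/3}$, and $\hat u(t)$ differs from $N\{\hat U_n(\lambda_0(t))-t\}$ by $\tO(N^{-1})/h(t)$. Altogether,
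\begin{equation}
\label{eq:step1}
N^p\J_n=\int_{I_n}|\lambda_0'(t)\hat u(t)|^p\,\dd t+\tO\big(N^{p-3}+N^{-s}+N^{-3/4}\big).
\end{equation}
The remainder is $o(N^{-1/2})$ because $p<5/2$ and $s>1/2$.

\medskip
\textbf{Step 2.} We bound $\hat u(t)$ on both sides, for $t\in I_n$. By \eqref{eq:coordinate}, each $u\in[-\ell,\ell]$ equals $u_t(v)$ for a unique $v$, and $|v-t|\le2\ell/N$. The point $\hat u(t)$ lies in $[-\ell,\ell]$ and maximizes there the function
\[
L_t(u)=\frac{2N^2}{|\lambda_0'(t)|}\big\{\Lambda_n(v)-\Lambda_n(t)-\lambda_0(t)(v-t)\big\}.
\]
By \eqref{eq:expansion},
\[
L_t(u)=B_t(u)+2\int_0^{N(v-t)}\{\vartheta_t(y)-y\}\,\dd y+O(\ell^{5/2}/N),
\]
where, for $|y|\le2\ell$ and $w=t+y/N$,
\[
\vartheta_t(y)=y+\frac{N\{\lambda_0(w)-\lambda_0(t)\}}{|\lambda_0'(t)|}+\frac{|\lambda_0'(w)|}{|\lambda_0'(t)|}\,\frac{g_n(w)}{\sqrt N}
=\frac{g_n(w)}{\sqrt N}+\tO(N^{-s}).
\]
The integrand is $O(\ell)$, and $|N(v-t)-u|\lesssim\ell^2/(Nh(t))$ by \eqref{eq:coordinate}. Replacing the upper limit by $u$, we obtain
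\[
\Big|L_t(u)-\Big\{B_t(u)-u^2+2\int_0^u\vartheta_t(y)\,\dd y\Big\}\Big|\le\frac{\epsilon_t}2,\qquad\epsilon_t=\frac{\ell^4}{Nh(t)}.
\]

Fix $\eta>0$ and a non-random $g\in C[0,1]$, and put
\[
\theta_1(t)=\frac{g(t)-2\eta}{\sqrt N},\qquad\theta_2(t)=\frac{g(t)+2\eta}{\sqrt N}.
\]
Since $g$ is uniformly continuous and $s>1/2$, for large $n$ we have $\theta_1(t)\le\vartheta_t\le\theta_2(t)$ for all $t\in I_n$ on the event $E_n(g)=E_n\cap\{\|g_n-g\|\le\eta\}$. On that event, Lemma~\ref{le:comparison} yields
\begin{equation}
\label{eq:sandwich}
V(t,\theta_1(t))-D(t)\le\hat u(t)\le V(t,\theta_2(t))+D(t),
\end{equation}
where $D(t)$ is the sum of the diameters $D_{\epsilon_t}$ of the two functions $u\mapsto B_t(u)-(u-\theta_j(t))^2$ on $[-\ell,\ell]$.

The variable $D(t)$ is defined on the whole probability space and involves only non-random drifts. Lemma~\ref{le:diameter}, with $\sigma^2=\gamma(t)^3\gtrsim h(t)$, gives $\E D(t)=\tO(N^{-2/3})/h(t)$. By Markov's inequality,
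\begin{equation}
\label{eq:D}
\sqrt N\,\ell^{p-1}\int_{I_n}D(t)\,\dd t\xrightarrow{P}0.
\end{equation}

\medskip
\textbf{Step 3.} Write $|u|^p=u_+^p+u_-^p$. On $[-\ell,\ell]$ the first term is nondecreasing, the second is nonincreasing, and both are Lipschitz with constant $p\ell^{p-1}$. So \eqref{eq:step1}, \eqref{eq:sandwich} and \eqref{eq:D} show that, on $E_n(g)$,
\begin{align*}
\sqrt N(N^p\J_n-\cS_n)&\le A_n^+(g+2\eta)+A_n^-(g-2\eta)+o_P(1),\\
\sqrt N(N^p\J_n-\cS_n)&\ge A_n^+(g-2\eta)+A_n^-(g+2\eta)+o_P(1).
\end{align*}
By Lemma~\ref{le:shift}, $g$ cancels in the limit: the right-hand sides converge in probability to $4\eta\int_0^1\mu$ and $-4\eta\int_0^1\mu$. Applying this to each member of the finite set $\mathcal G$ in Lemma~\ref{le:breslow}(iii), we get
\[
\limsup_{n\to\infty}\p\Big(\sqrt N\,|N^p\J_n-\cS_n|>5\eta\int_0^1\mu(t)\,\dd t\Big)\le\eta.
\]
As $\eta>0$ was arbitrary, \eqref{eq:goal} holds and the theorem is proved.\qed

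\end{document}
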